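\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\title[Log Fano structures by averaging]
{Log Fano structures on blow-ups of \\ products of projective spaces by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Park proved that the blow-up of $(\PP^{c-1})^{a-1}$ at $b+c$ general points is of Fano type, with movable and big anticanonical divisor, when $\frac1a+\frac1b+\frac1c>1$. We give an elementary proof that treats all cases at once and does not use Cox rings. It also shows that the sum of all $(-1)$-divisors, suitably scaled, is a klt Calabi--Yau boundary.
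\end{abstract}

\maketitle

\section{Introduction}

Fix integers $a,c\geq 2$ and $b\geq 1$ with $(a,c)\neq(2,2)$, and write
$$
X_{a,b,c}:=\Bl_{b+c}(\PP^{c-1})^{a-1}
$$
for the variety obtained by blowing up $b+c$ general points. Mukai \cite{M1} attached a Weyl group to $X_{a,b,c}$ and showed that the Cox ring is not finitely generated when this group is infinite, that is, when $\frac1a+\frac1b+\frac1c\leq 1$. Castravet and Tevelev proved finite generation in all other cases (\cite[Theorem 1.3]{CT}). For recent work on these varieties and their Weyl groups, see \cite{ACKM}, \cite{DZ}.

Being \emph{of Fano type} is a stronger property. It asks for an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample, in which case $(X,\Delta)$ is called \emph{log Fano}. Totaro asked whether the varieties $X_{a,b,c}$ with finite Weyl group have this property (see \cite[Section 1]{LP}). Araujo and Massarenti settled the case $a=2$ (\cite[Theorem 1.3]{AM}), using the chamber decompositions that Mukai \cite{M2} derived from moduli of bundles. The general answer is the following theorem of Lesieutre and Park, which we reprove here.

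\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{main}
If $\frac1a+\frac1b+\frac1c>1$, then\\
\indent$(1)$ the divisor $-K_{X_{a,b,c}}$ is big and movable, and\\
\indent$(2)$ the variety $X_{a,b,c}$ is of Fano type.
\end{theorem}

The proof in \cite{LP} is brief, but it rests on two substantial theorems. The first is \cite[Theorem 1.3]{CT}: the Cox ring is finitely generated, and its $\Proj$ is a Gorenstein Fano variety with rational singularities. This depends in turn on knowing generators of $\Cox(X_{a,b-1,c})$, which are found case by case. The second is the characterization of varieties of Fano type by the singularities of their Cox rings (\cite[Theorem 1.1]{GOST}).

We use neither. Our ingredients are the finiteness of the Weyl group, its realization by Cremona transformations (Lemma \ref{cremona}, proved below), and the fact that a reduced simple normal crossing divisor is log canonical. They give a more precise statement, from which Theorem \ref{main} (2) follows by a perturbation.

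\begin{theorem}\label{cy}
Suppose that $\frac1a+\frac1b+\frac1c>1$, and put $d:=ab+bc+ca-abc$. Let $N$ be the number of $(-1)$-divisors on $X=X_{a,b,c}$, and let $S$ be their sum. Then $(X,\frac dN S)$ is klt and $K_X+\frac dN S\sim_\Q 0$.
\end{theorem}

The idea is as follows. Take $c$ of the points as coordinate points. The crepant pull-back to $X$ of the toric boundary of $(\PP^{c-1})^{a-1}$ is an anticanonical divisor $B$ with nonnegative log discrepancies. It is not effective: $ac$ components have coefficient $1$, and $b$ components have coefficient $-(ac-a-c)$. However, all these components lie in a single orbit of the Weyl group, and the coefficients add up to $d>0$. So the average of the translates of $B$ is the effective divisor $\frac dN S$, and its log discrepancies are averages of nonnegative numbers.

Averaging over the Weyl group already appears in \cite[Section 2]{LP}, where it is applied to the classes generating the effective and movable semigroups. Our proof of Theorem \ref{main} (1) is a variant of that argument which needs no finite generation. The new step is to average the non-effective divisor $B$ itself, which controls the singularities as well. For $a=2$, sums of $(-1)$-divisors were used as boundaries in \cite{AM}, where the klt property in higher dimensions is checked on explicit log resolutions. Here no resolution has to be constructed.

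Since a $\Q$-factorial variety of Fano type has a finitely generated Cox ring (\cite[Corollary 1.3.2]{BCHM}), finite generation of $\Cox(X_{a,b,c})$ becomes a consequence of the proof. We do not discuss generators of this ring, which are the subject of a separate result in \cite{LP}.

\subsection*{Notations}
The ground field is $\C$. From now on $\frac1a+\frac1b+\frac1c>1$, and we set
$$
P:=(\PP^{c-1})^{a-1},\qquad n:=b+c,\qquad q:=\dim P-1=ac-a-c.
$$
Thus $q\geq 1$ and $d=ac-bq>0$. A configuration $p=(p_1,\dots,p_n)\in P^n$ is \emph{linearly general} if any $c$ of its points have linearly independent images in every factor. For such $p$, let $\pi\colon X_p\to P$ be the blow-up at these points. The hyperplane classes $H_1,\dots,H_{a-1}$ of the factors and the exceptional divisors $E_1,\dots,E_n$ form a basis of $\Pic(X_p)$, by means of which we identify the Picard groups of all the $X_p$. Put $H:=\sum_i H_i$. Mukai's symmetric form on this lattice is given by
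$$
(H_i,H_j)=c-1-\delta_{ij},\qquad (H_i,E_j)=0,\qquad (E_i,E_j)=-\delta_{ij}.
$$
\emph{General} means lying in a dense Zariski open set. A divisor is \emph{movable} if its class is in the movable cone, that is, if some positive multiple has a nonempty linear system without fixed components.

\subsection*{Organization}
Section \ref{movsec} sets up the averaging and proves Theorem \ref{main} (1). Section \ref{lfsec} contains the proofs of Theorem \ref{cy} and Theorem \ref{main} (2).

\section{Weyl group averages and movability of $-K_{X_{a,b,c}}$}\label{movsec}

Let $p$ be linearly general. On the $i$-th factor of $P$, take the coordinates $[x_{i1}:\dots:x_{ic}]$ in which $p_1,\dots,p_c$ are the coordinate points and $p_{c+1}=[1:\dots:1]$. Let $\Gamma$ be the sum of the divisors $\{x_{ij}=0\}$. The points $p_{c+1},\dots,p_n$ lie in the torus $P\setminus\Gamma$. For $1\leq j\leq c$, put $D_{0j}:=E_j$, and for $i\geq1$ let $D_{ij}\subset X_p$ be the strict transform of $\{x_{ij}=0\}$. Then
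\begin{equation}\label{hyp}
H_i\sim D_{ij}+\sum_{k\leq c,\ k\neq j}E_k\qquad(1\leq i\leq a-1),
\end{equation}
so the $D_{ij}$ and the $E_k$ generate $\Pic(X_p)$.

The Weyl group $W$ is generated by the reflections $s_\beta(D)=D+(D,\beta)\beta$, where $\beta$ runs through the classes
$$
E_k-E_{k+1}\ \ (1\leq k<n),\qquad \alpha:=H_1-E_1-\dots-E_c,\qquad H_{i+1}-H_i\ \ (1\leq i\leq a-2).
$$
Their Gram matrix is minus the Cartan matrix of the tree with three legs of $a$, $b$ and $c$ vertices, the common vertex being counted in each leg. As $\frac1a+\frac1b+\frac1c>1$, this is a Dynkin diagram of type $A$, $D$ or $E$, and $W$ is finite. The reflections of the first and last kind generate the permutations of the $E_k$ and of the $H_i$. By \eqref{hyp}, the reflection $s_\alpha$ exchanges the classes of $D_{0j}$ and $D_{1j}$, and fixes those of $D_{ij}$ for $i\geq2$ and of $E_k$ for $k>c$.

The next lemma is due to Mukai \cite{M1} (see also \cite[Lemma 2.2]{CT}), and goes back to Coble when $a=2$ (see \cite{DO}). We prove it to keep the paper self-contained.

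\begin{lemma}\label{cremona}
Let $p$ be general. For every $w\in W$ there are a linearly general configuration $p'$ and an isomorphism in codimension one $\phi_w\colon X_{p'}\dashrightarrow X_p$ such that $\phi_{w*}=w$ on the Picard group.
\end{lemma}

\begin{proof}
For the generators other than $s_\alpha$, reorder the points or the factors.

For $s_\alpha$, consider the blow-up $Y$ of $P$ at $p_1,\dots,p_c$. It is toric, and its invariant prime divisors are the images of the $D_{ij}$. Let $u_{ij}$ be the corresponding primitive ray generators. The lattice of the fan is generated by the $u_{ij}$ with $i\geq1$, subject to $\sum_j u_{ij}=0$ for each $i$, and
$$
u_{0j}=\sum_{i\geq1}\sum_{k\neq j}u_{ik}=-\sum_{i\geq1}u_{ij}.
$$
Equivalently, it is generated by the entries of the $a\times c$ array $(u_{ij})$, subject to the vanishing of all row and column sums. Exchanging rows $0$ and $1$ is therefore an automorphism of the lattice that permutes the rays. The corresponding involution $\tau$ of the torus extends to the union of the orbits of codimension at most one in $Y$, where it exchanges $D_{0j}$ with $D_{1j}$ and preserves the other $D_{ij}$. With
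$$
p':=(p_1,\dots,p_c,\tau(p_{c+1}),\dots,\tau(p_n)),
$$
it lifts to an isomorphism in codimension one $X_{p'}\dashrightarrow X_p$. This acts as $s_\alpha$ on the generators $D_{ij}$, $E_k$ of the Picard group. Since $\tau(p_{c+1})=p_{c+1}$, the rule $p\mapsto p'$ is a birational involution of $P^n$.

Now write each of the finitely many $w\in W$ as a word in the generators. For general $p$, all configurations met along these words are linearly general, and we compose the maps above.
\end{proof}

Fix such a $p$, and put $X:=X_p=X_{a,b,c}$. An isomorphism in codimension one preserves the canonical class and identifies complete linear systems. Hence $W$ fixes the class of $K_X$, and each class in the orbit $W\cdot E_1$ contains exactly one effective divisor, which is prime. These are the \emph{$(-1)$-divisors}. We denote the set of them by $\cE$, so that $N=|\cE|$ and $S=\sum_{E\in\cE}E$. By the description of the generators of $W$, all the $E_k$ and $D_{ij}$ belong to $\cE$.

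Through their classes, $W$ permutes the members of $\cE$ transitively. Extending linearly, we let $W$ act on divisors supported on $S$. Transitivity gives an equality of $\Q$-divisors
\begin{equation}\label{avg}
\frac1{|W|}\sum_{w\in W}wG=\frac{\sum_E g_E}{N}\,S\qquad\text{for every } G=\sum_{E\in\cE}g_EE.
\end{equation}

Let $\omega$ be an invariant volume form on the torus $P\setminus\Gamma$, so that $\Div_P\omega=-\Gamma$. Its order along $E_k$ is $q-\mult_{p_k}\Gamma$, which equals $-1$ for $k\leq c$ and $q$ for $k>c$. Thus
\begin{equation}\label{defB}
B:=-\Div_X\omega=\sum_{i=0}^{a-1}\sum_{j=1}^{c}D_{ij}-q\sum_{k=c+1}^{n}E_k.
\end{equation}
The coefficients of $B$ add up to $ac-bq=d$, and $wB\sim-K_X$ for every $w$. So \eqref{avg} yields
\begin{equation}\label{key}
\frac dN\,S=\frac1{|W|}\sum_{w\in W}wB\sim_\Q-K_X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The class $H$ is big and base point free on every $X_{p'}$. By Lemma \ref{cremona}, each class $wH$ is big and movable on $X$, and hence so is their sum. By \eqref{hyp}, $H$ is linearly equivalent to a sum of $(a-1)c$ members of $\cE$, counted with multiplicity. Now \eqref{avg} and \eqref{key} give
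\[
\frac1{|W|}\sum_{w\in W}wH\sim_\Q\frac{(a-1)c}{N}\,S\sim_\Q\frac{(a-1)c}{d}\,(-K_X).\qedhere
\]
\end{proof}

\section{Log Fano boundaries on $X_{a,b,c}$}\label{lfsec}

We now read off the singularities of $(X,\frac dNS)$ from \eqref{key} and deduce Theorem \ref{main} (2). A log Fano boundary in closed form is given in Remark \ref{explicit}.

Let $G$ be a $\Q$-divisor, not necessarily effective, on a smooth variety $V$. For a prime divisor $F$ on or over $V$, we write
$$
A(F;V,G)=A(F;V,0)-\ord_FG
$$
for the log discrepancy, that is, one plus the discrepancy of \cite[Section 2.3]{KM}. It is an affine function of $G$. For $G$ effective, $(V,G)$ is klt when $A(F;V,G)>0$ for all $F$. We use two standard facts.

\begin{enumerate}
\item[(i)] If $\eta$ is a nonzero rational form of top degree, then $A(F;V,-\Div_V\eta)=1+\ord_F\eta$. In particular, this number does not depend on the birational model $V$.
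\item[(ii)] If $G$ is reduced with simple normal crossings, then $A(F;V,G)\geq0$, and equality forces the center of $F$ on $V$ to be a stratum of $G$.
\end{enumerate}

Fact (i) is the definition of the discrepancy, with $K_V=\Div_V\eta$. For the inequality in (ii), see \cite[Corollary 2.31]{KM}. If the center is not a stratum, then near its generic point it lies on a smooth divisor $G'$ such that $G+G'$ is still reduced with simple normal crossings, and so $A(F;V,G)>A(F;V,G+G')\geq0$.

\begin{lemma}\label{disc}
Let $F$ be a prime divisor on or over $X$. Then $A(F;X,wB)\geq0$ for every $w\in W$, and the inequality is strict for at least one $w$.
\end{lemma}

\begin{proof}
Given $w$, take $\phi_w\colon X_{p'}\dashrightarrow X$ from Lemma \ref{cremona} and use it to identify function fields. Let $\Gamma'$, $\omega'$, $B'$ be the analogues of $\Gamma$, $\omega$, $B$ for $p'$. The components of $B'$ are sent to effective divisors in the classes $wD_{ij}$ and $wE_k$. Each of these classes contains only one effective divisor, so $wB=\phi_{w*}B'=-\Div_X\omega'$. By (i) and (ii),
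$$
A(F;X,wB)=1+\ord_F\omega'=A(F;P,\Gamma')\geq0,
$$
where $F$ is viewed over $P$ by way of $X_{p'}\to P$.

Suppose that equality holds for every $w$, and let $Z\subsetneq P$ be the center of $F$ with respect to $\pi\colon X\to P$. For a subset $I\subset\{1,\dots,n\}$ of size $c$, let $w$ be a permutation of the $E_k$ taking $\{1,\dots,c\}$ to $I$. For this $w$ we may take $p'$ to be a reordering of $p$ and $\phi_w$ the identity. Then $\Gamma'$ is the toric boundary with coordinate points $p_j$, $j\in I$, and $Z$ is one of its strata by (ii). Thus $Z=Z_1\times\dots\times Z_{a-1}$, and for every choice of $I$, each $Z_i$ is the linear span of the images of some of the $p_j$ with $j\in I$.

Choose $i$ with $Z_i\neq\PP^{c-1}$, and a point $p_k$ whose image lies in $Z_i$. As $n>c$, we can choose $I$ with $k\notin I$. Then the image of $p_k$ lies in the span of the images of at most $c-1$ other points. This is impossible, because $p$ is linearly general.
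\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
By \eqref{key}, the effective divisor $\frac dNS$ is $\Q$-linearly equivalent to $-K_X$. By \eqref{key} and Lemma \ref{disc}, every $F$ satisfies
\[
A\Bigl(F;X,\frac dNS\Bigr)=\frac1{|W|}\sum_{w\in W}A(F;X,wB)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Since $\cE$ generates $\Pic(X)$, there is an ample divisor $L$ supported on $S$. For small rational $\epsilon>0$, the divisor $\Delta:=\frac dNS-\epsilon L$ is effective. The pair $(X,\Delta)$ is klt by Theorem \ref{cy}, since being klt is an open condition on the coefficients of a divisor with fixed support. Finally, $-(K_X+\Delta)\sim_\Q\epsilon L$ is ample.
\end{proof}

\begin{remark}\label{explicit}
Both $L$ and $\epsilon$ can be made explicit. In each factor of $P$, take the $n$ hyperplanes spanned by $c-1$ cyclically consecutive points among $p_1,\dots,p_n$. Let $C$ be the sum of the resulting $(a-1)n$ members of $\cE$. Then $C\sim nH-(q+1)\sum_kE_k$, so
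$$
L:=2C+(2q+1)\sum_{k=1}^nE_k\sim nH+\sum_{k=1}^n(H-E_k).
$$
The classes $H$ and $H-E_k$ are base point free, and every curve has positive degree on at least one of them. Hence $L$ is ample. The coefficients of $L$ lie between $0$ and $2q+1$, so
$$
\Delta_{a,b,c}:=\frac dN\Bigl(S-\frac{L}{2q+1}\Bigr)
$$
satisfies $0\leq\Delta_{a,b,c}\leq\frac dNS$. By Theorem \ref{cy}, the pair $(X_{a,b,c},\Delta_{a,b,c})$ is log Fano.
\end{remark}

\end{document}
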